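\documentclass{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill} $\Box$\medskip}
\newcommand{\KPm}{{\sf KP}_{-}}
\newcommand{\ZC}{{\sf ZC}}
\newcommand{\ZFfin}{{\sf ZF}_{\rm fin}}
\newcommand{\TCo}{{\sf TCo}}
\newcommand{\Inf}{{\sf Inf}}
\newcommand{\Fin}{{\sf Fin}}
\newcommand{\Fnd}{{\rm Fnd}}
\newcommand{\Lim}{{\rm Lim}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\tc}{{\rm tc}}
\newcommand{\cA}{{\cal A}}
\newcommand{\DP}{\Delta_{0}^{\cal P}}

\title{Bounded $\in$-induction and the axiom of foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
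\maketitle

\begin{abstract}
We show that Kripke-Platek set theory with foundation only for sets does not prove
$\in$-induction for bounded formulas, and neither does Zermelo set theory.
Zambella's theorem on open induction extends to bounded universal formulas, and to no other
level of the bounded hierarchy.
Adding $\Sigma_{1}$-Separation to the former theory gives induction for all bounded formulas.
\end{abstract}

\section{Introduction}\label{sect:intro}

The axiom of foundation says that every nonempty \textit{set} has an $\in$-minimal element.
For a formula $\varphi(x,\vec{p})$, the corresponding assertion about the \textit{class} it defines is
\[
\Fnd(\varphi):\quad
\forall\vec{p}\,\bigl[\exists x\,\varphi(x,\vec{p})\to
\exists x\,(\varphi(x,\vec{p})\land\forall y\in x\,\lnot\varphi(y,\vec{p}))\bigr].
\]
This is $\in$-induction for $\lnot\varphi$.
$\Gamma$-Foundation denotes the scheme $\{\Fnd(\varphi):\varphi\in\Gamma\}$.

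The scheme follows from the axiom if we have Separation for $\Gamma$ together with the statement $\TCo$
that every set is contained in a transitive set.
Without $\TCo$ it may fail.
Jensen and Schr\"oder \cite{JS} and Boffa \cite{Boffa} showed that Zermelo set theory does not prove the full scheme.
H\'ajek and Vop\v{e}nka \cite{HV} showed that $\TCo$ is unprovable in $\ZFfin$, which is ${\sf ZF}$ with
Infinity negated.
Recently McKenzie \cite{McK26} built a model of $\Delta_{0}$-Separation, $\Delta_{0}$-Collection, Infinity,
Power Set, Choice and the axiom of foundation in which $\TCo$ fails.
A failure of $\TCo$ supplies a $\Pi_{1}$-class without minimal element, namely the class of sets
with no transitive superset. It leaves the case of bounded formulas undecided.

Let $\KPm$ consist of Extensionality, Pairing, Union, the axiom of foundation,
$\Delta_{0}$-Separation and $\Delta_{0}$-Collection.
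The following positive result is due to Zambella \cite{Zambella}.

\begin{theorem}\label{th:zambella}
$\KPm$ proves $\Fnd(\varphi)$ for each quantifier-free formula $\varphi$.
\end{theorem}

How far this extends beyond quantifier-free formulas has remained open since \cite{Zambella};
see the questions in \cite[\S 5]{McK26}.
One might expect it to extend to all of $\Delta_{0}$.
A bounded formula inspects its arguments only to a fixed finite depth, so it should not notice
if what lies below that depth is replaced by something well-founded.
We show that $\KPm$ does not prove $\Delta_{0}$-Foundation, and we find the exact point at which it stops.

Let $E_{0}=U_{0}$ be the class of quantifier-free formulas.
$E_{n+1}$ is the closure of $U_{n}$ under $\land,\lor$ and $\exists x\in y$, and
$U_{n+1}$ is the closure of $E_{n}$ under $\land,\lor$ and $\forall x\in y$.
$\DP$ is Takahashi's class of formulas whose quantifiers are all bounded by $\in$ or $\subseteq$.
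We put
\[
T:=\KPm+\mbox{Power Set}+\mbox{Choice}+\DP\mbox{-Separation}+\DP\mbox{-Collection}.
\]
$\Inf$ is the axiom of infinity, and $\Fin$ says that every set is in bijection with a natural number.
$\ZC$ is Zermelo set theory, with full Separation, Choice and the axiom of foundation.
Call $x$ a \textit{limit} if it satisfies the $\Delta_{0}$-formula
\[
\Lim(x):\quad x\neq\emptyset\ \land\ \forall u\in x\,\exists v\in x\,(u\in v).
\]

\begin{theorem}\label{th:main}
\begin{enumerate}
\item\label{th:main1}
$\KPm$ proves $E_{1}$-Foundation.
\item\label{th:main2}
There is a $U_{1}$-formula $\varphi$ such that $\Fnd(\varphi)$ is provable in none of the theories
$\ZC$, $T+\Inf$ and $T+\Fin$.
\item\label{th:main3}
$\Delta_{0}$-Foundation is unprovable even without parameters.
Namely, $T$ does not prove $\Fnd(\Lim)$, and neither $\ZC$ nor $T+\Inf$ proves $\Fnd(\Lim')$, where
$\Lim'(x)$ is $\Lim(x)\land\exists u\in x\,\Lim(u)$.
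\end{enumerate}
\end{theorem}

Since $U_{1}\subseteq E_{2}\cap U_{2}$, we obtain a complete classification.

\begin{cor}\label{cor:class}
Let $\Gamma$ be one of the classes $E_{n},U_{n}$ with $n\geq 1$.
Then $\KPm$ proves $\Gamma$-Foundation iff $\Gamma=E_{1}$.
Equivalently, $\KPm$ proves $\in$-induction for $\Gamma$ iff $\Gamma=U_{1}$.
\end{cor}

By Theorem \ref{th:main}, neither full Separation nor $\Delta_{0}$-Collection yields $\Delta_{0}$-Foundation
by itself. A small amount of both does.

\begin{theorem}\label{th:sep}
$\KPm+\Sigma_{1}\mbox{{\rm -Separation}}$ proves $\Delta_{0}$-Foundation.
\end{theorem}

In $\ZFfin$ every set is finite, so Collection holds by induction on size.
Thus Theorem \ref{th:sep} applies to $\ZFfin$, although $\ZFfin$ does not prove $\TCo$.
On the other hand $\KPm+\Pi_{1}$-Foundation proves $\TCo$ \cite[Proposition 1.20]{Mathias}.
Hence $\Delta_{0}$ cannot be replaced by $\Pi_{1}$ in Theorem \ref{th:sep}.

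The expectation described above fails for the following reason.
A set $x$ may have an infinite chain $u_{0}\in u_{1}\in\cdots$ among its \textit{members}.
The whole chain is visible at depth one, but to change $u_{0}$ we must change every $u_{n}$, and this takes a recursion.
We build models in which the recursion is not available, so that a bounded property can force a set to
contain some of a prescribed family of ill-founded sets.
Where the recursion is available the expectation is correct, and this gives the positive results.

Section \ref{sect:models} describes the models.
They are obtained by iterating the power set over an ill-founded graph, a familiar way of producing models of
Zermelo set theory, cf.\,\cite{JS,Boffa}, and then taking a cut in an ultraproduct.
The use of such a cut to obtain $\DP$-Collection is known; we follow McKenzie \cite[\S 3]{McK19},
who relates it to earlier work of Friedman and Ressayre.
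The new ingredients of the negative results are the graphs and formulas of section \ref{sect:counter}.
In section \ref{sect:copy} we prove a copying lemma in $\KPm$ and deduce from it
Theorem \ref{th:main}.\ref{th:main1} and Theorem \ref{th:sep}.

\section{Models over layered graphs}\label{sect:models}

In this section and the next the metatheory is ${\sf ZFC}$.
Choice is taken in the form that every set of pairwise disjoint nonempty sets has a transversal.

\subsection{Iterated power sets}\label{subsec:power}

For a directed graph $(A,\varepsilon)$ and $a\in A$, let $\ext(a)=\{b\in A: b\mathrel{\varepsilon}a\}$.
We call the elements of $\ext(a)$ the \textit{members} of $a$.

\begin{definition}\label{df:layered}
{\rm A \textit{layered graph} $\cA=(A,\varepsilon,\lambda)$ is a directed graph with a \textit{level} function
$\lambda:A\to\omega$ such that the following hold, where $B_{m}=\{a\in A:\lambda(a)\leq m\}$.
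\begin{description}
\item[(g1)] If $\ext(a)=\ext(b)$, then $a=b$.
\item[(g2)] If $a\in B_{m}$, then $\ext(a)\subseteq B_{m+1}$.
\item[(g3)] If $\ext(a)\subseteq B_{m}$, then $a\in B_{m+1}$.
\item[(g4)] No $B_{m}$ contains an infinite sequence $(a_{i})_{i}$ with $a_{i+1}\mathrel{\varepsilon}a_{i}$ for all $i$.
\end{description}}
\end{definition}

Let $A^{0}=A$.
Form $A^{n+1}$ from $A^{n}$ by adding, for each $X\subseteq A^{n}$ that is not the extension of a vertex of $A^{n}$,
one new vertex with extension $X$. Old vertices receive no new members.
The graph $A^{\omega}=\bigcup_{n}A^{n}$ satisfies {\bf (g1)}, and every subset of $A^{n}$ is the extension of a vertex of $A^{n+1}$.
The \textit{height} $\hgt(v)$ is the least $n$ with $v\in A^{n}$.
Members of a vertex of height $0$ have height $0$, and members of any other vertex have smaller height.
Put
\[
W_{0}=B_{0},\qquad
W_{m+1}=B_{m+1}\cup\{v\in A^{\omega}:\ext(v)\subseteq W_{m}\}.
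\]
$M(\cA)$ denotes the structure $\bigcup_{m}W_{m}$, with $\varepsilon$ interpreting $\in$.
We use the usual set-theoretic notation for its elements.

\begin{proposition}\label{prp:W}
\begin{enumerate}
\item\label{prp:W1} $W_{m}\subseteq W_{m+1}$, $W_{m}\subseteq A^{m}$ and $W_{m}\cap A=B_{m}$.
\item\label{prp:W2} The members of an element of $W_{m}$ lie in $W_{m+1}$.
\item\label{prp:W3} Every subset of $W_{m}$ is the extension of a unique element of $W_{m+1}$.
\end{enumerate}
\end{proposition}
\bprf
The first item is seen by induction on $m$, using {\bf (g3)} for the last equation.
The second follows from {\bf (g2)} and the definition of $W_{m}$.
The third follows from $W_{m}\subseteq A^{m}$.
\eprf

\begin{lemma}\label{lem:M}
$M(\cA)$ satisfies all axioms of $\ZC$ except possibly Infinity.
If $a,b\in W_{m}$, then $\{a,b\}$, $\bigcup a$, ${\cal P}(a)$, every subset of $a$ and every subset of $\bigcup a$ lie in $W_{m+3}$.
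\end{lemma}
\bprf
Extensionality holds since $M(\cA)$ is closed under members in $A^{\omega}$.
By Proposition \ref{prp:W}, the members of $a$ lie in $W_{m+1}$ and their members lie in $W_{m+2}$.
Every external subcollection of either $W_{m+1}$ or $W_{m+2}$ is the extension of an element of the next stage.
This gives Pairing, Union, Power Set, full Separation and Choice, with the stated bounds.

If a nonempty $a\in W_{m}$ had no $\in$-minimal member, there would be an infinite descending sequence in $W_{m+1}$.
The heights decrease along it until they reach $0$. So a tail of it lies in $W_{m+1}\cap A=B_{m+1}$,
contrary to {\bf (g4)}.
\eprf

\subsection{A cut in an ultraproduct}\label{subsec:cut}

Let $(\cA_{L})_{L<\omega}$ be a sequence of layered graphs.
Expand each $M(\cA_{L})$ by unary predicates for its stages $W_{m}$ $(m<\omega)$, and let
$M^{*}$ be the ultraproduct of these structures by a nonprincipal ultrafilter on $\omega$.
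The language is countable, so $M^{*}$ is $\aleph_{1}$-saturated.
Let $W_{m}^{*}$ be the interpretation of $W_{m}$ in $M^{*}$, and put
\[
N=\bigcup_{m<\omega}W_{m}^{*}.
\]
When all $\cA_{L}$ are equal to $\cA$, we write $N(\cA)$.

\begin{lemma}\label{lem:N}
$\DP$-formulas are absolute between $N$ and $M^{*}$, and $N\models T$.
\end{lemma}
\bprf
By {\L}o\'s's theorem, Proposition \ref{prp:W}.\ref{prp:W2} and Lemma \ref{lem:M} hold in $M^{*}$.
Hence $N$ is closed in $M^{*}$ under members and subsets, which gives the absoluteness.
The bounds in Lemma \ref{lem:M} now give all axioms of $T$ other than Collection.

Suppose $N\models\forall u\in a\,\exists v\,\theta(u,v)$, where $\theta$ is $\DP$ with parameters from $N$.
Then the type
\[
\{u\in a\}\cup\{\lnot\exists v\,(W_{m}(v)\land\theta(u,v)):m<\omega\}
\]
is not realized in $M^{*}$.
By saturation, for some $m$ every $u\in a$ has a witness in $W_{m}^{*}$.
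By Proposition \ref{prp:W}.\ref{prp:W3} and {\L}o\'s's theorem, $W_{m}^{*}$ is the extension of an element of $W_{m+1}^{*}$.
This element collects the witnesses.
\eprf

\begin{lemma}\label{lem:transfer}
Let $\varphi(x,\vec{p})$ be a $\Delta_{0}$-formula.
For each $L$ let $a_{L},\vec{p}_{L}$ lie in the stage $W_{2}$ of $M(\cA_{L})$, with
$M(\cA_{L})\models\varphi(a_{L},\vec{p}_{L})$.
Assume that for each $m$, and all sufficiently large $L$,
\[
M(\cA_{L})\models\forall x\,[W_{m}(x)\land\varphi(x,\vec{p}_{L})\to\exists y\in x\,\varphi(y,\vec{p}_{L})].
\]
Then $\Fnd(\varphi)$ is false in $N$.
\end{lemma}
\bprf
Let $a,\vec{p}\in W_{2}^{*}$ be represented by the sequences $(a_{L})_{L},(\vec{p}_{L})_{L}$.
By {\L}o\'s's theorem and absoluteness, $\varphi(a,\vec{p})$ holds in $N$, and every $x\in N$ with
$\varphi(x,\vec{p})$ has a member $y$ with $\varphi(y,\vec{p})$.
\eprf

\section{Bounded classes without minimal elements}\label{sect:counter}

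This section contains the proofs of Theorem \ref{th:main}.\ref{th:main3} and \ref{th:main}.\ref{th:main2}, in this order.

\subsection{Limits}\label{subsec:limits}

\begin{lemma}\label{lem:limit}
Let $\cA$ be a layered graph and $x$ a limit in $M(\cA)$. Then all members of $x$ lie in $A$.
\end{lemma}
\bprf
A member $u_{0}$ of $x$ begins a chain $u_{0}\in u_{1}\in u_{2}\in\cdots$ of members of $x$.
If $\hgt(u_{0})>0$, the heights increase strictly along the chain.
But the members of $x$ lie in a single $W_{m}\subseteq A^{m}$.
\eprf

Let $<$ be the Kleene-Brouwer order on $\omega^{<\omega}$.
Thus $u<t$ iff $u$ properly extends $t$, or $u(i)<t(i)$ at the first place $i$ where both are defined and differ.
Define $\cA=(\omega^{<\omega},\varepsilon,\lambda)$ by
\[
\lambda(t)=|t|,\qquad u\mathrel{\varepsilon}t\ :\Longleftrightarrow\ u<t\ \land\ |u|\leq|t|+1,
\]
where $|t|$ is the length of $t$. We have
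\begin{equation}\label{eq:KB}
t^{\frown}n\mathrel{\varepsilon}t\mbox{ for all }n,\quad\mbox{and}\quad
u<t\ \Rightarrow\ u<t^{\frown}n\mbox{ for all large }n.
\end{equation}
Hence $t$ is the least upper bound of $\ext(t)$, which gives {\bf (g1)}.
Condition {\bf (g2)} holds by definition, and {\bf (g3)} holds by (\ref{eq:KB}).
Condition {\bf (g4)} holds since $<$ well-orders the sequences of length at most $m$.

If $u\mathrel{\varepsilon}t$, then by (\ref{eq:KB}) we have
$u\mathrel{\varepsilon}t^{\frown}n\mathrel{\varepsilon}t$ for large $n$.
So every $t\in\omega^{<\omega}$ is a limit, and therefore also satisfies $\Lim'$.
By Lemma \ref{lem:limit}, every limit in $M(\cA)$ has a member that is a limit.
Lemmas \ref{lem:N} and \ref{lem:transfer} yield
\[
N(\cA)\models T+\lnot\Fnd(\Lim).
\]

Next let $\cA^{+}$ be the disjoint union of $\cA$ and $(V_{\omega},\in)$, with level $0$ on $V_{\omega}$.
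It is again a layered graph. Now $\omega\in W_{1}$, so $M(\cA^{+})\models\ZC$ and $N(\cA^{+})\models T+\Inf$.
Suppose $\Lim'(x)$ holds in $M(\cA^{+})$, and let $u\in x$ be a limit.
By Lemma \ref{lem:limit}, $u\in\omega^{<\omega}\cup V_{\omega}$.
No element of $V_{\omega}$ is a limit, so $u\in\omega^{<\omega}$, and $\Lim'(u)$ holds.
Thus $\Fnd(\Lim')$ fails in $M(\cA^{+})$, and by Lemma \ref{lem:transfer} it fails in $N(\cA^{+})$.
This proves Theorem \ref{th:main}.\ref{th:main3}.

\subsection{A universal formula}\label{subsec:universal}

Let $\varphi(x,o,d,q)$ be the $U_{1}$-formula obtained as the conjunction of the following.
\begin{description}
\item[(u1)] $d\in x$.
\item[(u2)] $\forall g\in x\,[o\in g\lor\forall h\in g\,(h\in x)]$.
\item[(u3)] $\forall t\in q\,\forall u,v,w\in t\,[u\notin x\lor u=v\lor u=w\lor v=w\lor v\in x\lor w\in x]$.
\end{description}
When $q$ is a set of triples, {\bf (u3)} says that $x$ meets no triple in exactly one point.

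Consider the graph with distinct vertices $o$, $e_{i}$, $x_{i}$, $d_{i,n}$, $w_{i,n}$ $(n\leq i<\omega)$ and the following extensions.
Here we write $d_{i,i+1}:=e_{i}$ and $w_{i,i+1}:=x_{i+1}$.
\[
\begin{array}{ll}
\ext(o)=\emptyset, & \ext(e_{i})=\{o,e_{i+1}\},\\[1mm]
\ext(d_{i,n})=\{d_{i,n+1}\}, & \ext(w_{i,n})=\{w_{i,n+1}\}\qquad(n\leq i),
\end{array}
\]
\[
\ext(x_{i})=\{o\}\cup\{d_{j,n}:j\leq i,\ n\leq j+1\}\cup\{w_{i,n}:n\leq i+1\}.
\]
So $d_{i,0}$ is a tower of singletons over $e_{i}$, and $w_{i,0}$ is a tower of singletons over $x_{i+1}$.
For $L\leq\omega$ define levels by
\[
\lambda_{L}(o)=0,\quad\lambda_{L}(e_{i})=\lambda_{L}(x_{i})=i,\quad
\lambda_{L}(d_{i,n})=\lambda_{L}(w_{i,n})=
\left\{\begin{array}{ll}n & \mbox{if }i\leq L\\ i & \mbox{if }i>L\end{array}\right.
\]
for $n\leq i$.

Each $\lambda_{L}$ makes this a layered graph.
Conditions {\bf (g1)} and {\bf (g2)} are read off from the definitions.
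For {\bf (g3)}, note that every vertex other than $o$ has a member whose level is at least its own.
For {\bf (g4)}, note that an infinite descending sequence passes through infinitely many $e_{i}$ or
through infinitely many $x_{i}$.

We enlarge the graph by some hereditarily finite sets, identifying $o$ with $\emptyset$.
Every old vertex other than $o$ has an old member other than $o$, so {\bf (g1)} is preserved.
\medskip

\noindent
{\bf Case 1}. $L=\omega$.
Add all of $V_{\omega}$, at level $0$. Call the resulting layered graph $\cA_{\omega}$.
As before, $M(\cA_{\omega})\models\ZC$ and $N(\cA_{\omega})\models T+\Inf$.
\medskip

\noindent
{\bf Case 2}. $L<\omega$.
Each level is now finite.
Add the natural numbers, giving to $n$ the least level $m$ with $n\leq r_{m}$, where
\[
r_{0}=0,\quad s_{0}=|B_{0}|,\quad r_{m+1}=r_{m}+s_{m}+1,\quad s_{m+1}=|B_{m+1}|+2^{s_{m}}.
\]
This is a legitimate recursion, since $B_{m}$ is determined by $r_{m}$.
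Condition {\bf (g3)} holds for the new vertices because $r_{m+1}>r_{m}$, and {\bf (g2)} and {\bf (g4)} clearly persist.
Call the resulting layered graph $\cA_{L}$.

We have $|W_{m}|\leq s_{m}$.
So an element $a\in W_{m}$ has $n\leq s_{m+1}\leq r_{m+2}$ members for some $n$, and $n$ and its members lie in $W_{m+2}$.
A bijection from $n$ onto $a$ then lies in $W_{m+5}$.
The bound does not depend on $L$.
Therefore the cut $N$ formed from $(\cA_{L})_{L<\omega}$ satisfies $T+\Fin$.
\medskip

In both cases put
\[
d=d_{0,0},\qquad t_{j}=\{d_{j,0},\,d_{j+1,0},\,w_{j,0}\},\qquad q_{L}=\{t_{j}:j<L\}.
\]
For $j<L$ the members of $t_{j}$ have level $0$. Hence $q_{L}$ is an element of $W_{2}$.
We write $\varphi(x)$ for $\varphi(x,o,d,q_{L})$.

\begin{lemma}\label{lem:universal}
The following hold in $M(\cA_{L})$ for each $L\leq\omega$.
\begin{enumerate}
\item $\varphi(x_{i})$ holds for all $i$.
\item If $m+2\leq L$, $x\in W_{m}$ and $\varphi(x)$ holds, then $x_{i+1}\in x$ for some $i$.
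\end{enumerate}
\end{lemma}
\bprf
Clearly $d\in x_{i}$.
The members $e_{j}$ and $x_{i+1}$ of $x_{i}$ contain $o$, and all its other members are subsets of $x_{i}$.
The set $x_{i}$ meets $t_{j}$ in two points if $j\leq i$, and in none if $j>i$.
This shows the first item.

For the second, observe that no $d_{i,n}$ or $w_{i,n}$ with $n\leq i$ contains $o$.
So by {\bf (u2)},
\[
d_{i,0}\in x\ \Rightarrow\ e_{i}\in x,\qquad w_{i,0}\in x\ \Rightarrow\ x_{i+1}\in x.
\]
Suppose that no $w_{i,0}$ is a member of $x$.
By {\bf (u1)}, {\bf (u3)} and induction on $j$, we get $d_{j,0}\in x$ for all $j\leq m+2$.
Thus $e_{m+2}\in x$.
But Proposition \ref{prp:W} shows that the members of $x$ which are vertices of $\cA_{L}$ have level at most $m+1$.
\eprf

By Lemma \ref{lem:universal} with $L=\omega$, $\Fnd(\varphi)$ fails in $M(\cA_{\omega})$.
Since $x_{0}\in W_{0}$, Lemma \ref{lem:transfer} shows that it also fails in $N(\cA_{\omega})$ and in the cut $N$ of {\bf Case 2}.
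This proves Theorem \ref{th:main}.\ref{th:main2}.

\section{Copying a set over its parameters}\label{sect:copy}

Throughout this section we argue in $\KPm$, until $\Sigma_{1}$-Separation is added in subsection \ref{subsec:sep}.
Products, and images of sets under $\Delta_{0}$-definable operations, exist as in \cite[Chapter I]{Barwise};
those proofs do not use foundation.
We mostly use the axiom of foundation in the following form.
\begin{equation}\label{eq:found}
\mbox{There is no nonempty set }Z\mbox{ each of whose elements has a member in }Z.
\end{equation}
In particular there are no $\in$-cycles of any fixed finite length.

The letters $j,k,n,r$ stand for numbers of the metatheory.
For a tuple $\vec{a}$ let $\tc_{0}(\vec{a})=\{\vec{a}\}$ and
$\tc_{j+1}(\vec{a})=\tc_{j}(\vec{a})\cup\bigcup\tc_{j}(\vec{a})$.
Let $\sigma(b)=\{b\}$, and let $\sigma^{j}$ be the $j$-th iterate of $\sigma$.
The image of $z$ under $f$ is written $f[z]$.
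An \textit{embedding} is an injective function $f$ such that $u\in v\leftrightarrow f(u)\in f(v)$ for all $u,v$ in its domain.
The \textit{depth} of a $\Delta_{0}$-formula is the maximal number of nested quantifiers in it.

\begin{proposition}\label{prp:local}
Let $\psi$ be a $\Delta_{0}$-formula of depth at most $k$.
Let $f$ be an embedding defined on $\tc_{k}(\vec{a})$ such that $f(z)=f[z]$ whenever $z\in\tc_{j}(\vec{a})$ with $j<k$.
Then $\psi(\vec{a})\leftrightarrow\psi(f(\vec{a}))$.
\end{proposition}
\bprf
By induction on $\psi$.
For a quantifier bounded by $a_{i}$, the members of $f(a_{i})$ are exactly the $f(b)$ with $b\in a_{i}$.
For each such $b$, the hypothesis holds for the tuple $\vec{a},b$ with $k-1$ in place of $k$.
\eprf

Fix a $\Delta_{0}$-formula $\varphi(x,\vec{p})$ of depth at most $k$, where $k\geq 1$.
Towards a contradiction, assume that for certain parameters $\vec{p}$ the class
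\[
C=\{x:\varphi(x,\vec{p})\}
\]
is nonempty and has no $\in$-minimal element.
By $\Delta_{0}$-Separation and (\ref{eq:found}), for every set $Z$ we have:
\begin{equation}\label{eq:C}
\mbox{if }z\cap C\subseteq Z\mbox{ for all }z\in Z\cap C,\mbox{ then }Z\cap C=\emptyset.
\end{equation}
In particular, $C$ is disjoint from every transitive set.

\subsection{The copying lemma}\label{subsec:copylemma}

First we show that tall towers of singletons away from the parameters do not belong to $C$.

\begin{lemma}\label{lem:tower}
If $\sigma^{j}(b)\notin\tc_{k+1}(\vec{p})$ for all $j\leq k+1$, then $\sigma^{k+1}(b)\notin C$.
\end{lemma}
\bprf
Let $c$ be the union of the transitive elements of $\tc_{2k+2}(\vec{p})$, and let $a=c\cup\{c\}$.
Then $a$ is transitive. It is not in $\tc_{2k+2}(\vec{p})$, for otherwise $c\in c$.
Hence $a$ satisfies the same hypothesis as $b$.

Define $f$ on $\tc_{k}(\sigma^{k+1}(b),\vec{p})$ by $f(\sigma^{j}(b))=\sigma^{j}(a)$ for $1\leq j\leq k+1$,
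and as the identity on $\tc_{k}(\vec{p})$.
By the hypothesis, for $1\leq j\leq k+1$ neither $\sigma^{j}(b)$ nor $\sigma^{j}(a)$ is equal to, belongs to, or contains
an element of $\tc_{k}(\vec{p})$.
Within each tower the terms are distinct, since there are no cycles.
So $f$ is an embedding to which Proposition \ref{prp:local} applies, and
$\sigma^{k+1}(b)\in C$ iff $\sigma^{k+1}(a)\in C$.
But $\sigma^{k+1}(a)$ belongs to the transitive set $a\cup\{\sigma^{j}(a):j\leq k+1\}$.
\eprf

\begin{definition}\label{df:copy}
{\rm Let $D$ be a set. A subset $X$ of $D$ is \textit{closed} if $z\cap D\subseteq X$ for all $z\in X$.
Let $G$ be a closed subset of $D$ containing the parameters $\vec{p}$. Put
\[
Y=D\cup{\textstyle\bigcup}D\cup\tc_{k+1}(\vec{p}),\qquad\tau(z)=\sigma^{k+1}(\{z,Y\})\quad(z\in D).
\]
A \textit{copying map} for $(D,G)$ is a function $f$ with domain $D$ such that
\begin{equation}\label{eq:copy}
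f(z)=\left\{
\begin{array}{ll}
z & \mbox{if }z\in G,\\
f[z] & \mbox{if }z\notin G\mbox{ and }z\subseteq D,\\
f[z\cap D]\cup\{\tau(z)\} & \mbox{if }z\notin G\mbox{ and }z\not\subseteq D.
\end{array}\right.
\end{equation}}
\end{definition}

Thus $f$ leaves $G$ alone, and elsewhere it replaces the members of $z$ outside $D$ by the single set $\tau(z)$.
The existence of $f$ is not automatic, and has to be checked in each application.

\begin{lemma}\label{lem:copy}{\rm (Copying lemma)}\\
Let $f$ be a copying map for $(D,G)$.
\begin{enumerate}
\item\label{lem:copy1}
$f$ is an embedding which fixes $\vec{p}$, and $f(z)=f[z]$ whenever $z\in D$ and $z\subseteq D$.
\item\label{lem:copy2}
If $X\subseteq D$ is closed and $X\cap G\cap C=\emptyset$, then $f[X]\cap C=\emptyset$.
\end{enumerate}
\end{lemma}
\bprf
Consider the set
\[
R=\{Y\}\cup\{\sigma^{j}(\{z,Y\}):z\in D,\ j\leq k+1\}.
\]
Since there are no cycles, $R\cap Y=\emptyset$. By Lemma \ref{lem:tower} it follows that $\tau(z)\notin C$.
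Each $\{z,Y\}$ has exactly two elements, because $z\in Y$. So $\tau$ is injective, and $\tau(z)$ differs from
$\sigma^{j}(\{z',Y\})$ for $j\leq k$. It also differs from $Y$, again as there are no cycles. Hence
\begin{equation}\label{eq:R}
{\textstyle\bigcup}R\subseteq Y\cup R,\quad\mbox{and}\quad\tau(z)\notin{\textstyle\bigcup}R\mbox{ for all }z\in D.
\end{equation}
Let $H=\{z\in D:f(z)\neq z\}$, a subset of $D\setminus G$. By (\ref{eq:copy}),
\begin{equation}\label{eq:H}
z\in H\ \Rightarrow\ \tau(z)\in f(z),\mbox{ or }f(v)\in f(z)\mbox{ for some }v\in z\cap H.
\end{equation}
We prove the first item in four steps.
\medskip

\noindent
{\bf Step 1}. $f(z)\notin Y$ for $z\in H$.

Each element of $f[H]$ has a member in $f[H]\cup R$ by (\ref{eq:H}).
Each element of $R$ other than $Y$ has a member in $R$.
If $Y$ had a member in $f[H]$, the set $f[H]\cup R$ would contradict (\ref{eq:found}).
\medskip

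\noindent
{\bf Step 2}. $f(z)\notin R$ for $z\in D$. In particular, no value of $f$ is a value of $\tau$.

If $z\notin H$, then $f(z)=z\in Y$.
Otherwise suppose that $z$ is $\in$-minimal in $\{z\in H:f(z)\in R\}$.
By (\ref{eq:R}) and (\ref{eq:H}) there is a $v\in z\cap H$ with $f(v)\in Y\cup R$.
This contradicts {\bf Step 1} or the minimality of $z$.
\medskip

\noindent
{\bf Step 3}. $f$ is injective.

Otherwise let $z$ be $\in$-minimal among the elements of $D$ for which there is a $z'\neq z$ with $f(z)=f(z')$,
and fix such a $z'$.
By {\bf Step 1}, both $z$ and $z'$ lie in $H$.
If $z\not\subseteq D$, then $\tau(z)\in f(z')$, and {\bf Step 2} gives $\tau(z)=\tau(z')$, which is impossible.
The same applies to $z'$. So $z,z'\subseteq D$ and $f[z]=f[z']$.
By minimality, no member of $z$ shares its value with another element of $D$. Hence $z=z'$, a contradiction.
\medskip

\noindent
{\bf Step 4}. $f(v)\in f(z)\leftrightarrow v\in z$ for $v,z\in D$.

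For $z\notin G$ this follows from (\ref{eq:copy}) and {\bf Steps 2} and {\bf 3}.
Let $z\in G$. If $v\notin H$ there is nothing to show.
If $v\in H$, then $v\notin z$ because $G$ is closed, and $f(v)\notin z$ by {\bf Step 1} because $z\subseteq Y$.
\medskip

The equation $f(z)=f[z]$ for $z\subseteq D$ holds by (\ref{eq:copy}) if $z\notin G$, and by the closedness of $G$ if $z\in G$.
This proves the first item.

For the second, let $z\in X$ and $f(z)\in C$. Then $z\notin G$, since $X\cap G\cap C=\emptyset$.
So each member of $f(z)$ either lies in $f[X]$ or is $\tau(z)$, which is not in $C$.
Now apply (\ref{eq:C}) to $f[X]$.
\eprf

To reach a contradiction it therefore suffices to find $D,G,X$ as in Lemma \ref{lem:copy}.\ref{lem:copy2},
a copying map $f$, and an $x\in X$ with $f(x)\in C$.

\subsection{Existential formulas}\label{subsec:existential}

Assume $\varphi\in E_{1}$.
Then $\varphi(x,\vec{p})$ is logically equivalent to a formula
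$\exists y_{1}\cdots\exists y_{r}\,\theta(x,\vec{y},\vec{p})$ with $\theta$ quantifier-free.
Let $n$ be the total number of the variables $x,\vec{y},\vec{p}$, and put $P=\tc_{n}(\vec{p})$.

We first find an $x\in C$ such that
\begin{equation}\label{eq:far1}
\tc_{n}(x)\cap P\cap C=\emptyset.
\end{equation}
Let $Q=P\cap C$. If $Q=\emptyset$, any $x\in C$ will do.
Otherwise call $z_{0}\ni z_{1}\ni\cdots\ni z_{j}$ a \textit{return} if $1\leq j\leq n+1$ and $z_{0},z_{j}\in Q$.
The points lying on returns form a set $Z$, by $\Delta_{0}$-Separation applied to $\tc_{n+2}(Q)$.
If every element of $Q$ began a return, $Z$ would contradict (\ref{eq:found}).
So some $w\in Q$ begins no return.
Since $w$ is not minimal in $C$, there is an $x\in w\cap C$, and this $x$ satisfies (\ref{eq:far1}).

Choose $\vec{y}$ with $\theta(x,\vec{y},\vec{p})$, and let $D=\{x,\vec{y},\vec{p}\}$.
Let $G$ consist of the elements of $D$ that can be reached from some parameter by a descending path inside $D$,
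where paths of length $0$ are allowed.
Let $X$ consist of those that can be reached from $x$ in the same way.
Such paths have length less than $n$, as there are no cycles.
So $G$ and $X$ are closed sets with $G\subseteq P$ and $X\subseteq\tc_{n}(x)$, and
$X\cap G\cap C=\emptyset$ by (\ref{eq:far1}).

The set $D$ has at most $n$ elements.
Hence a copying map $f$ can be defined in at most $n$ steps, each time applying (\ref{eq:copy})
to an $\in$-minimal element among those not yet treated.
Since $f$ is an embedding which fixes $\vec{p}$, we have $\theta(f(x),f(\vec{y}),\vec{p})$.
Thus $f(x)\in C$, contrary to Lemma \ref{lem:copy}.\ref{lem:copy2}.
This proves Theorem \ref{th:main}.\ref{th:main1}.

\subsection{Arbitrary bounded formulas}\label{subsec:sep}

Now $D$ will be an arbitrary set, and paths of fixed length no longer suffice.
Define $\Sigma_{1}$-relations by
\[
u\prec w\ :\Longleftrightarrow\ \exists K\,[w\in K\land\forall z\in K\,(u\in z\lor z\cap K\neq\emptyset)],
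\]
and $u\preceq w:\Leftrightarrow(u=w\lor u\prec w)$.

\begin{proposition}\label{prp:prec}
If $u\in w$, then $u\prec w$. The relation $\prec$ is transitive.
Every nonempty set $Q$ has an element $w$ such that $u\prec w$ holds for no $u\in Q$.
\end{proposition}
\bprf
If $u\in w$, take $K=\{w\}$.
If $K$ witnesses $u\prec v$ and $K'$ witnesses $v\prec w$, then $K\cup K'$ witnesses $u\prec w$.

Suppose that the last assertion fails for $Q$.
Call a set $K$ \textit{good} if each of its elements has a member in $K\cup Q$.
Then every $w\in Q$ belongs to a good set.
By $\Delta_{0}$-Collection and $\Delta_{0}$-Separation there is a set of good sets whose union $Z$ includes $Q$.
This $Z$ contradicts (\ref{eq:found}).
\eprf

From here on assume $\Sigma_{1}$-Separation.

\begin{lemma}\label{lem:exists}
Every pair $(D,G)$ as in Definition \ref{df:copy} has a copying map.
\end{lemma}
\bprf
An \textit{attempt} is a function whose domain is a closed subset of $D$ and which satisfies (\ref{eq:copy}) on its domain.
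This is a $\Delta_{0}$-property in the parameters $D$, $G$ and $\tau$.
Two attempts agree on their common domain, as we see by considering an $\in$-minimal point of disagreement.
By $\Sigma_{1}$-Separation, the elements of $D$ lying in the domain of some attempt form a set $D'$.
By $\Delta_{0}$-Collection there is a set of attempts whose domains cover $D'$, and its union is an attempt $f$ with domain $D'$.
If $D'\neq D$, then (\ref{eq:copy}) extends $f$ to an $\in$-minimal element of $D\setminus D'$,
contrary to the definition of $D'$.
\eprf

Put $P=\tc_{k+1}(\vec{p})$. We claim that there is an $x\in C$ such that
\begin{equation}\label{eq:far2}
\mbox{there are no }z\in C\mbox{ and }w\in P\mbox{ with }z\preceq w\preceq x.
\end{equation}
By $\Sigma_{1}$-Separation, $Q=\{w\in P:\exists z\,(z\in C\land z\preceq w)\}$ is a set.
If it is empty, any $x\in C$ will do.
Otherwise take a $\prec$-minimal $w_{0}\in Q$ by Proposition \ref{prp:prec}, a $z_{0}\in C$ with $z_{0}\preceq w_{0}$,
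and an $x\in z_{0}\cap C$.
Then $x\prec w_{0}$, so no $w\in Q$ satisfies $w\preceq x$. This is (\ref{eq:far2}).

Using $\Sigma_{1}$-Separation again, let
\begin{eqnarray*}
D & = & \tc_{k}(x)\cup\tc_{k}(\vec{p}),\\
X & = & \{z\in D:z\preceq x\},\\
G & = & \tc_{k}(\vec{p})\cup\{z\in D:\exists w\in P\,(z\preceq w\preceq x)\}.
\end{eqnarray*}
The set $X$ and the second part of $G$ are closed, by Proposition \ref{prp:prec}.
Let $z\in\tc_{k}(\vec{p})$ and $v\in z\cap D$. Then $v\in P$.
Either $v\in\tc_{k}(\vec{p})$, or $v\in\tc_{k}(x)$ and so $v\preceq x$.
In both cases $v\in G$. Hence $G$ is closed.

For each $z\in X\cap G$ there is a $w\in P$ with $z\preceq w\preceq x$; if $z\in\tc_{k}(\vec{p})$ we can take $w=z$.
So $X\cap G\cap C=\emptyset$ by (\ref{eq:far2}).

Let $f$ be a copying map for $(D,G)$, given by Lemma \ref{lem:exists}.
Every element of $\tc_{k-1}(x,\vec{p})$ is a subset of $D$.
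Hence Lemma \ref{lem:copy}.\ref{lem:copy1} and Proposition \ref{prp:local} give $\varphi(f(x),\vec{p})$.
Thus $f(x)\in f[X]\cap C$, contrary to Lemma \ref{lem:copy}.\ref{lem:copy2}.
This proves Theorem \ref{th:sep}.

\end{document}
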